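\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\out}{\mathrm{out}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}

\title{Symmetric quantum circuits for equivariant unitaries}
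\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quantum circuit is symmetric under a group of permutations of its input qubits if each of these permutations extends to an automorphism of the circuit. We show that such circuits implement every unitary commuting with the group, and that for the full symmetric group on $n$ qubits the worst-case cost is $\Theta(n^3)$ gates. This answers two questions of Castro-Silva, Gur and Strelchuk. We also show that for other groups the price of symmetry can be superpolynomial, with no restriction on depth, ancillas or entanglement.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a group of permutations of a finite set $X$ of qubits. A unitary on these qubits is \emph{$\Gamma$-equivariant} if it commutes with $\Gamma$. Castro-Silva--Gur--Strelchuk \cite{CGS} introduced a class of circuits in which such a symmetry is visible gate by gate. A circuit is \emph{$\Gamma$-symmetric} if every element of $\Gamma$ extends to a permutation of all the wires, ancillas included, that preserves each layer of gates (Definition~\ref{def:symmetric}).

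The unitary implemented by a symmetric circuit is equivariant. The converse is proved in \cite{CGS} for $\Gamma=\Sym(X)$, and two questions are left open there \cite[Section 1.5]{CGS}. Does the converse hold for every $\Gamma$? And how large a symmetric circuit is needed for a general unitary commuting with all permutations of the qubits?

Our first result answers the first question. Throughout, gates are arbitrary unitaries on at most two qubits, implementations are exact, and ancillas are returned to $\ket0$.

\begin{maintheorem}\label{thm:universal}
Let $|X|=N\ge2$ and let $\Gamma\le\Sym(X)$ be arbitrary. Every $\Gamma$-equivariant unitary is implemented by a $\Gamma$-symmetric circuit with $O(8^NN\log N)$ gates.
\end{maintheorem}

For the symmetries that come from relabeling the points of a graph or other relational structure, much more is true. Any circuit for an equivariant unitary can be made symmetric at a small additive cost.

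\begin{maintheorem}\label{thm:compile}
Let $|V|=n\ge2$, and let $\Sym(V)$ act diagonally on a disjoint union $X$ of powers $V^{r'}$ with $0\le r'\le r$. If an equivariant unitary is implemented by some circuit with $s$ gates, then it is implemented by a $\Sym(V)$-symmetric circuit with
\[
s+O\bigl(rn|X|+n^2\log n\bigr)
\]
gates.
\end{maintheorem}

This leads to an answer to the second question that is sharp up to a constant factor.

\begin{maintheorem}\label{thm:cubic}
Every unitary on $n$ qubits that commutes with $\Sym(n)$ is implemented by a $\Sym(n)$-symmetric circuit with $O(n^3)$ gates. Almost every such unitary requires at least $\frac1{16}\binom{n+3}{3}$ gates in any circuit, symmetric or not.
\end{maintheorem}

One might hope that Theorem~\ref{thm:compile} has an analogue for every permutation group. It does not. Take $n$ pairs of qubits $(x,0),(x,1)$ and one more qubit $\out$. Let $D_n$ be the group generated by the permutations of the pairs and the operations that exchange the two qubits within an even number of pairs; this is the Coxeter group of that name. Call a bit string $z$ on the pairs \emph{valid} if each pair contains exactly one $1$. The \emph{dual-rail parity} function is
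\[
f(z)=\begin{cases}\sum_x z_{(x,1)} \bmod 2& z\text{ valid},\\ 0&\text{otherwise.}\end{cases}
\]
It is $D_n$-invariant, and the equivariant unitary $\ket{z,b}\mapsto\ket{z,b\oplus f(z)}$ has a circuit with $O(n)$ gates.

\begin{maintheorem}\label{thm:lower}
Every $D_n$-symmetric quantum circuit that computes dual-rail parity with error probability less than $1/2$ on each input has at least $n^{(1-o(1))\log_2 n}$ gates.
\end{maintheorem}

The main tool for Theorems~\ref{thm:compile} and~\ref{thm:cubic} is a \emph{frame} (Definition~\ref{def:frame}): a superposition of orderings of $V$, prepared without error by a symmetric circuit. A frame lets one move the data onto wires that the group fixes, where any circuit may be run. Equivariance ensures that the result does not depend on the ordering, so the frame can be erased afterwards.

The difficulty in Theorem~\ref{thm:lower} is that the extensions of the elements of $\Gamma$ need not form an action of $\Gamma$. For deterministic classical circuits one avoids this by merging equivalent gates \cite{AD}. Equivalent ancilla qubits cannot be merged. Nor can one expect to choose the extensions compatibly, since alternating groups have nonsplit extensions of small permutation degree \cite{GL}. We instead build a forbidden automorphism by gluing together pieces of permitted ones (Proposition~\ref{prop:glue}). We do not know whether the bound in Theorem~\ref{thm:lower} can be improved to an exponential one.

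\para{History and context} Symmetric Boolean circuits were related to fixed-point logic with counting by Anderson--Dawar \cite{AD}, and the model of \cite{CGS} is their quantum counterpart. The closest work to ours is that of Castro-Silva--Dancy--Strelchuk \cite{CDS}. They prove that a quantum circuit deciding a property of $n$-vertex graphs with $s$ gates can be replaced by a symmetric one with $O(s+n^4\log^2n)$ gates. Theorem~\ref{thm:compile} treats unitaries acting on arbitrary quantum states, introduces no error, and has overhead $O(n^3)$ for graphs. They also prove superpolynomial lower bounds for symmetric circuits whose entanglement is restricted. As far as we know, Theorem~\ref{thm:lower} is the first superpolynomial separation between ordinary and symmetric quantum circuits that needs no further restriction on the circuit.

Several ingredients are borrowed. The use of a random ordering to overcome a symmetry constraint appears in work of Eickmeyer--Grohe \cite{EG}. That quantum operations can break symmetry with certainty is known from leader election in anonymous networks \cite{TKM}. We also use amplitude amplification \cite{BHMT,BCCKS}, Fourier addition \cite{Draper}, and the Schur transform \cite{BCH}. For honest group actions, lower bounds that exploit the difference between the alternating and symmetric groups go back to Liebeck \cite{Liebeck}; see \cite{DW} for lower bounds on circuits with alternating symmetry. Our treatment of general extensions depends on Babai's unaffected stabilizer theorem \cite{Babai}.

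\para{Organization} Section~\ref{sec:basic} fixes the model and collects some symmetric subroutines. Theorem~\ref{thm:universal} is proved in Section~\ref{sec:universal}. Frames are constructed in Section~\ref{sec:frames}, where we prove Theorem~\ref{thm:compile}, and Theorem~\ref{thm:cubic} follows in Section~\ref{sec:cubic}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and uses only the definitions of Section~\ref{sec:model}.

\section{Basic notions}\label{sec:basic}

We first describe the model, in the form used in \cite{CDS}. We then show how to compute, count and amplify without breaking symmetry.

\subsection{Symmetric circuits}\label{sec:model}

A \emph{circuit} has a finite set of wires, each carrying a qubit. These are divided into the set $X$ of inputs and a set of ancillas. The circuit is a sequence of \emph{layers}, and a layer is a set of pairwise commuting gates, each acting on at most two wires. The circuit \emph{implements} a unitary $U$ on $X$ if it sends $\psi\otimes\ket0$ to $U\psi\otimes\ket0$ for all $\psi$. When it is used to compute a Boolean function, a designated wire $\out\in X$ starts in $\ket 0$ and is measured at the end, and nothing is required of the other wires.

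\begin{definition}[Symmetric circuit]\label{def:symmetric}
An \emph{automorphism} of a circuit is a permutation of its wires that carries each layer to itself. For $\Gamma\le\Sym(X)$, the circuit is \emph{$\Gamma$-symmetric} if each element of $\Gamma$ is the restriction to $X$ of an automorphism.
\end{definition}

\begin{remark}
The gate set of \cite{CGS} includes threshold gates. The two choices give equivalent models; see \cite[Section 2.2]{CDS}.
\end{remark}

In all of our constructions $\Gamma$ acts on the whole set of wires and preserves each layer. We call such circuits \emph{invariant}. They are symmetric, and they are closed under composition and inversion. A circuit on which no symmetry is imposed is called \emph{ordinary}.

\begin{example}\label{ex:basic}
The following are invariant circuits.
\begin{enumerate}
\item A $\Gamma$-invariant set of diagonal gates, or of gates on disjoint sets of wires.
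\item A $\Gamma$-invariant set of CNOT gates in which no wire is both a control and a target.
\item Parallel copies of one ordinary circuit, indexed by a $\Gamma$-set $I$. Here copy $\iota$ runs on its own wires $\{\iota\}\times J$, the group acts trivially on $J$, and each layer contains the copies of a single gate. In particular, any ordinary circuit may be run on wires fixed by $\Gamma$.
\end{enumerate}
\end{example}

\subsection{Three subroutines}

\begin{lemma}[Local computation]\label{lem:local}
Let $I$ be a $\Gamma$-set. Suppose that each $\iota\in I$ is equivariantly assigned an ordered $\ell$-tuple of argument wires and a target wire, and that no wire is both an argument and a target. Let $g:\{0,1\}^\ell\to\{0,1\}$ have a Boolean circuit of size $c$. There is an invariant circuit with $O(|I|(\ell+c))$ gates that, for every $\iota$, adds $g$ of the arguments to the target modulo $2$.
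\end{lemma}

\begin{proof}
Copy the arguments by CNOT gates to fresh wires belonging to $\iota$. Compute $g$ reversibly on those wires, apply a CNOT from the result to the target, and undo the first two steps. Each step is covered by Example~\ref{ex:basic}.
\end{proof}

A \emph{literal} is an assertion that a given wire has a given value. The next lemma uses the Fourier adder of \cite{Draper}, which does not need its inputs to be ordered.

\begin{lemma}[Counting]\label{lem:count}
Let $I$ be a $\Gamma$-set, and equivariantly assign to each $\iota\in I$ a set $L_\iota$ of at most $\ell$ literals, where $\ell\ge2$. There is an invariant circuit with $O(|I|\,\ell\log\ell)$ gates that writes the number of true literals of each $L_\iota$ into a fresh binary counter belonging to $\iota$.
\end{lemma}

\begin{proof}
Use counters of $b=\lceil\log_2(\ell+1)\rceil$ bits, and apply a Hadamard gate to each bit. For every literal of $L_\iota$ and every $0\le j<b$, apply the phase $\exp(2\pi i\,2^{j-b})$ when the literal is true and bit $j$ of counter $\iota$ equals $1$. These gates form an invariant set of diagonal gates. If $w$ literals are true, the counter is now in the state $2^{-b/2}\sum_u e^{2\pi i wu/2^b}\ket u$. The inverse Fourier transform, which has $O(b^2)$ gates, takes this to $\ket w$.
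\end{proof}

In particular, let $Y$ be an invariant set of at least two wires and let $\Pi$ be the projection onto the states in which all wires of $Y$ are $0$. By counting the ones in $Y$, applying a phase, and undoing the count, we implement $1-2\Pi$ with $O(|Y|\log|Y|)$ gates.

The last subroutine is amplitude amplification \cite{BHMT}, in the oblivious form of \cite{BCCKS}.

\begin{lemma}[Exact amplification]\label{lem:amplify}
Let $A$ be a unitary, let $\Pi_0,\Pi_1$ be orthogonal projections, and set $R_i=1-2\Pi_i$. Let $\theta=\pi/(4m+2)$ with $m\ge1$. Suppose that $\|\Pi_1A\psi\|=\sin\theta\,\|\psi\|$ for all $\psi$ in the image of $\Pi_0$. Then, for all such $\psi$,
\[
(-AR_0A^{-1}R_1)^mA\psi=\frac{\Pi_1A\psi}{\sin\theta}.
\]
\end{lemma}

\begin{proof}
Take $\|\psi\|=1$ and write $A\psi=\sin\theta\,\xi+\cos\theta\,\eta$, with unit vectors $\xi$ in the image of $\Pi_1$ and $\eta$ in its kernel. The hypothesis says that $\Pi_0A^{-1}\Pi_1A\Pi_0=\sin^2\theta\,\Pi_0$. Hence $\Pi_0A^{-1}\xi=\sin\theta\,\psi$ and $\Pi_0A^{-1}\eta=\cos\theta\,\psi$. On the plane spanned by $\xi$ and $\eta$, the operators $R_1$ and $-AR_0A^{-1}$ are therefore the reflections fixing $\eta$ and $A\psi$ respectively. Their product is the rotation through $2\theta$ from $\eta$ towards $\xi$, and $(2m+1)\theta=\pi/2$.
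\end{proof}

\section{Universality}\label{sec:universal}

The matrix entries of an equivariant unitary are constant on $\Gamma$-orbits, so a symmetric circuit can look them up. This is enough to apply a known multiple of the unitary, and Lemma~\ref{lem:amplify} removes the multiple.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $U$ be equivariant, so that $U_{\gamma y,\gamma z}=U_{y,z}$ for all $\gamma\in\Gamma$ and $y,z\in\{0,1\}^X$. Put $m=2^N$ and $\theta=\pi/(4m+2)$. Since $2^N\sin\theta<1$, we may write
\[
2^N\sin\theta\cdot U_{y,z}=e^{i\alpha(y,z)}\cos\beta(y,z)
\]
with real functions $\alpha,\beta$ that are constant on $\Gamma$-orbits.

Introduce a second copy $X'$ of the $\Gamma$-set $X$ and one fixed wire, the \emph{flag}. Write $H$ for the Hadamard gate and $Z=\mathrm{diag}(1,-1)$. Let $A$ be the following unitary.
\begin{enumerate}
\item Apply $H$ to each wire of $X'$.
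\item If $X$ holds $z$ and $X'$ holds $y$, apply $e^{i\alpha(y,z)Z}He^{i\beta(y,z)Z}H$ to the flag.
\item Exchange each wire of $X$ with its copy in $X'$.
\item Apply $H$ to each wire of $X'$.
\end{enumerate}

Steps (1), (3) and (4) are invariant layers. For (2), apply Lemmas~\ref{lem:count} and~\ref{lem:local} with $I$ the set of pairs $(y,z)$, and with $L_{y,z}$ the $2N$ literals asserting that $X$ holds $z$ and $X'$ holds $y$. This computes an indicator wire for each pair. The gates $e^{i\beta(y,z)Z}$ on the flag, controlled by the corresponding indicators, form an invariant set of diagonal gates. The same holds for $\alpha$. Apply these two layers, each preceded by $H$ on the flag, and uncompute the indicators. Thus $A$ is implemented by an invariant circuit with $O(4^NN\log N)$ gates.

Let $\Pi$ be the projection onto the states in which $X'$ and the flag are zero. The upper left entry of the matrix in (2) is $e^{i\alpha}\cos\beta$, and steps (1) and (4) each contribute a factor $2^{-N/2}$. Therefore
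\[
\Pi A\,(\ket z\otimes\ket0)=2^{-N}\sum_y e^{i\alpha(y,z)}\cos\beta(y,z)\,\ket y\otimes\ket0=\sin\theta\;U\ket z\otimes\ket0 .
\]
As $U$ is unitary, Lemma~\ref{lem:amplify} applies with $\Pi_0=\Pi_1=\Pi$. Since $m$ is even, the sign in that lemma can be dropped. We obtain a circuit implementing $U$ that consists of $O(2^N)$ invariant circuits for $A$, $A^{-1}$ and $1-2\Pi$.
\end{proof}

\section{Frames}\label{sec:frames}

In this section $\Gamma=\Sym(V)$ with $|V|=n$. We write $[n]=\{0,\dots,n-1\}$, and $\Gamma$ always acts trivially on $[n]$.

\begin{definition}[Frame]\label{def:frame}
A \emph{frame} is a state of a set of wires that includes wires $P_{x,i}$ for $(x,i)\in V\times[n]$, such that $P$ is the matrix of a bijection $V\to[n]$ in every basis state with nonzero amplitude.
\end{definition}

The wires $P_{x,i}$ may be entangled with the other wires of the frame.

\begin{lemma}\label{lem:frame}
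There is an invariant circuit $F$ with $O(n^2\log n)$ gates such that $F\ket0$ is a frame.
\end{lemma}

\begin{proof}
Give each $x\in V$ a register $\lambda_x$ of $\lceil2\log_2n\rceil$ bits, and introduce one fixed wire, the \emph{coin}. Let $p$ be the probability that uniformly random values of the $\lambda_x$ are distinct. The union bound gives $p\ge1/2$. Let $A$ apply $H$ to all bits of all $\lambda_x$, and rotate the coin so that it reads $1$ with probability $1/(4p)$.

Let $\Pi_0$ project onto the zero state of these wires. Let $\Pi_1$ project onto the states in which the $\lambda_x$ are distinct and the coin reads $1$. Then $\|\Pi_1A\ket0\|=1/2=\sin(\pi/6)$.

By Lemma~\ref{lem:local}, the comparison bits $c_{x,y}=[\lambda_y<\lambda_x]$, for all ordered pairs $x\ne y$, can be computed with $O(n^2\log n)$ gates. The $\lambda_x$ are distinct exactly when $\binom n2$ of these bits equal $1$. Lemma~\ref{lem:count} thus gives an invariant circuit of the same order of size for $1-2\Pi_1$. One round of Lemma~\ref{lem:amplify} now produces a state in which the $\lambda_x$ are distinct with certainty.

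Finally, compute the bits $c_{x,y}$ again, compute the ranks $\pi(x)=\sum_{y\ne x}c_{x,y}$ by Lemma~\ref{lem:count}, and set $P_{x,i}=[\pi(x)=i]$ by Lemma~\ref{lem:local}. Each step uses $O(n^2\log n)$ gates.
\end{proof}

\begin{construction}[Transport]\label{con:transport}
Consider a part $V^{r'}$ of $X$. For $1\le l\le r'$ introduce ancillas indexed by $Y_l=[n]^l\times V^{r'-l}$, and put $Y_0=V^{r'}$. To pass from $Y_{l-1}$ to $Y_l$, let $u\in[n]^{l-1}$, $v\in V^{r'-l}$, $x\in V$ and $i\in[n]$ vary, and do the following.
\begin{enumerate}
\item Add the product of $P_{x,i}$ and the wire $(u,x,v)$ to the wire $(u,i,v)$.
\item Add the product of $P_{x,i}$ and the wire $(u,i,v)$ to the wire $(u,x,v)$.
\end{enumerate}
By Lemma~\ref{lem:local}, each step is an invariant circuit with $O(n^{r'+1})$ gates. Suppose that $P$ is the matrix of a bijection $\pi$ and that $Y_l$ is initially zero. Then (1) copies the bit on $(u,x,v)$ to $(u,\pi(x),v)$, and (2) erases the original.

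Let $M$ be the circuit that does this for $l=1,\dots,r'$ in turn, in every part of $X$. It has $O(rn|X|)$ gates. It moves the state of $X$, relabeled by $\pi$, onto a set $\overline X$ of wires fixed by $\Gamma$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:compile}]
Let $C$ be an ordinary circuit implementing the equivariant unitary $U$. Fix a bijection $\pi_0:V\to[n]$, and use it to regard $C$ as a circuit $\overline C$ on $\overline X$, with fresh ancillas fixed by $\Gamma$. This is an invariant circuit by Example~\ref{ex:basic}(3). We claim that
\[
F^{-1}M^{-1}\overline C\,MF
\]
implements $U$.

Consider a basis state of the frame in which $P$ is the matrix of $\pi$, and put $\sigma=\pi_0^{-1}\pi\in\Sym(V)$. The circuit $M^{-1}\overline CM$ leaves this basis state unchanged and returns its own ancillas to zero. On $X$ it acts as $\sigma^{-1}U\sigma$, which equals $U$ by equivariance. By linearity, it sends $\psi\otimes F\ket0$ to $U\psi\otimes F\ket0$. The final $F^{-1}$ then restores the frame wires to zero. The gate count follows from Lemma~\ref{lem:frame} and Construction~\ref{con:transport}.
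\end{proof}

\begin{remark}
If $C$ only computes an invariant Boolean function with bounded error, then $\overline CMF$ computes that function with the same error bound. Indeed, its output distribution on an input $z$ is a mixture of the output distributions of $C$ on relabelings of $z$.
\end{remark}

\section{The cost of a permutation-equivariant unitary}\label{sec:cubic}

By Theorem~\ref{thm:compile}, the upper bound in Theorem~\ref{thm:cubic} reduces to a statement about ordinary circuits. We use the sequential Schur transform of Bacon--Chuang--Harrow \cite{BCH}, in a unary encoding. The encoding makes the transform exact and avoids logarithmic factors.

Let $E_j$ be the representation of $\mathrm{SU}(2)$ of spin $j$, with its orthonormal weight basis $\ket{j,\mu}$ for $\mu=-j,\dots,j$. By Schur--Weyl duality,
\begin{equation}\label{eq:sw}
(\C^2)^{\otimes n}\cong\bigoplus_jE_j\otimes K_j,
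\end{equation}
where $2j$ runs over $n,n-2,\dots$, the $K_j$ are multiplicity spaces, and the commutant of $\Sym(n)$ is $\bigoplus_j\End(E_j)\otimes1$.

A \emph{unary register} on a set $I$ has one wire for each $\alpha\in I$. We write $e_\alpha$ for the basis state whose only $1$ is on wire $\alpha$. A unitary acting on the span of at most two of the $e_\alpha$, and fixing the others, is a single gate.

\begin{lemma}\label{lem:ordinary}
Every $\Sym(n)$-equivariant unitary on $n$ qubits is implemented by an ordinary circuit with $O(n^3)$ gates.
\end{lemma}

\begin{proof}
A unary register on $I$ and a qubit $q$ can be \emph{merged} into a fresh unary register on $I\times\{0,1\}$ with $O(|I|)$ gates. To do so, add the product of wire $\alpha$ and $[q=\epsilon]$ to wire $(\alpha,\epsilon)$. Then add $(\alpha,0)$ and $(\alpha,1)$ to $\alpha$, and add every $(\alpha,1)$ to $q$. This takes $e_\alpha\otimes\ket\epsilon$ to $e_{(\alpha,\epsilon)}$ and leaves the old wires zero.

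We absorb the input qubits one at a time, keeping the vector $\ket{j,\mu}$ in a unary register with $O(n^2)$ wires. At the start this register holds $e_{(0,0)}$. To absorb a qubit $q$, first merge it with the register. The Clebsch--Gordan isomorphisms
\[
E_j\otimes\C^2\cong E_{j+1/2}\oplus E_{j-1/2}\qquad(E_{-1/2}=0)
\]
preserve weights, so together they form a direct sum of $O(n^2)$ blocks of size at most two. Apply each block as one gate. The wires are now labeled by triples $(j',\mu',\epsilon)$, where the bit $\epsilon$ records whether $j'=j+\frac12$ or $j'=j-\frac12$. Add idle wires for the triples that do not occur, and run a merge backwards. This puts $(j',\mu')$ in a unary register and $\epsilon$ on the wire $q$.

After $n$ steps and $O(n^3)$ gates we have realized the isomorphism \eqref{eq:sw}. The unary register holds the factor $E_j$, and the bits $\epsilon$ index a basis of $K_j$. An equivariant unitary has the form $\bigoplus_jU_j\otimes1$, so it acts on the unary register alone. By Givens elimination, $U_j$ is a product of $O((2j+1)^2)$ unitaries each acting on at most two basis vectors. Apply these for every $j$, using $O(n^3)$ gates in all, and then undo the transform.
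\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The upper bound follows from Lemma~\ref{lem:ordinary} and Theorem~\ref{thm:compile} with $X=V$.

For the lower bound, the equivariant unitaries form a compact Lie group of dimension $\sum_j(2j+1)^2=\binom{n+3}3$. Up to renaming ancillas and discarding idle ones, there are finitely many ways to place $s$ gates. For each placement, the operator $(1\otimes\bra0)\,C\,(1\otimes\ket0)$ is a smooth function of the gates of $C$, which range over a manifold of dimension at most $16s$. If $16s<\binom{n+3}3$, the images of these maps meet the group in a set of Haar measure zero.
\end{proof}

\section{A superpolynomial lower bound}\label{sec:lower}

We now show that a small symmetric circuit has more automorphisms than it was asked to have. Let $|V|=n$ and $X=(V\times J)\sqcup\{\out\}$. We call $\{x\}\times J$ the \emph{block} of $x$. The group $\Sym(J)\wr\Sym(V)$ acts on $X$, fixing $\out$. Two of its elements \emph{agree off} $B\subset V$ if they agree on the blocks of all $x\notin B$. Put
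\[
k=\lfloor\log_2n-3\log_2\log_2n\rfloor .
\]

\begin{proposition}\label{prop:glue}
Let $n$ be sufficiently large. Let $\Gamma\le\Sym(J)\wr\Alt(V)$ contain the copy of $\Alt(V)$ that acts trivially on the coordinate $J$. Let $\tau\in\Sym(J)\wr\Sym(V)$ agree with the identity off $\{a,b\}$. Suppose that, for all distinct $c,d\in V\setminus\{a,b\}$, some element of $\Gamma$ agrees with $\tau$ off $\{c,d\}$.

If $C$ is a $\Gamma$-symmetric circuit with $s$ gates and $|X|+3s<\binom n{k+1}$, then $\tau$ extends to an automorphism of $C$.
\end{proposition}

Discard the idle ancillas of $C$. Let $\Omega$ be the set of remaining wires together with the gates, each gate being tagged with its layer. We call the elements of $\Omega$ \emph{objects}. By hypothesis, $|\Omega|<\binom n{k+1}$. Let $G\le\Sym(\Omega)$ be the group of all automorphisms of $C$ that restrict to an element of $\Gamma$ on $X$. The action on blocks gives a surjection
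\[
\varphi:G\to\Alt(V).
\]
We assume nothing about the kernel of $\varphi$, or about whether $\varphi$ splits.

\subsection{Supports}

We use two results on permutation groups.

\begin{theorem}[{see \cite[Theorem 5.2A]{DM}}]\label{thm:DM}
Let $n=|V|$ be sufficiently large and let $k+1\le n/4$. A subgroup of $\Alt(V)$ of index less than $\binom n{k+1}$ contains $\Alt(V\setminus S)$ for some $S$ with $|S|\le k$.
\end{theorem}

\begin{theorem}[{Unaffected stabilizer theorem \cite{Babai}}]\label{thm:babai}
Let $K\le\Sym(\Omega)$, and let $\psi:K\to\Alt(T)$ be a surjective homomorphism, where $|T|>\max\{8,\,2+\log_2|\Omega|\}$. Call $o\in\Omega$ \emph{unaffected} if $\psi$ maps the stabilizer $K_o$ onto $\Alt(T)$. Then the subgroup fixing all unaffected points maps onto $\Alt(T)$.
\end{theorem}

A \emph{support} of an object $o$ is a set $S\subset V$ with $|S|\le k$ and $\varphi(G_o)\ge\Alt(V\setminus S)$. The index of $\varphi(G_o)$ in $\Alt(V)$ is at most $|\Omega|$, so supports exist by Theorem~\ref{thm:DM}. The alternating groups on two overlapping sets of size at least three generate the alternating group on their union. Hence an intersection of two supports is a support, and each object has a least support $S(o)$. We say that $o$ \emph{avoids} $T$ if $S(o)\cap T=\emptyset$.

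Let $t$ be the least even integer greater than $\max\{8,\,2+(\log_2n)^2\}$.

\begin{lemma}\label{lem:support}
Supports have the following properties.
\begin{enumerate}
\item $S(go)=\varphi(g)S(o)$ for all $g\in G$.
\item If a gate $o$ acts nontrivially on a wire $w$, then $S(w)\subset S(o)$.
\item The wires in the block of $x$ have least support $\{x\}$.
\item If $|T|\ge t$, then every element of $\Alt(T)$ has a preimage in $G$ that fixes all objects avoiding $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by conjugating stabilizers.

For (2), the group $G_o$ permutes the at most two wires on which $o$ acts nontrivially. So $\varphi(G_o\cap G_w)$ has index at most two in $\varphi(G_o)$. It therefore contains $\Alt(V\setminus S(o))$, which has no subgroup of index two.

For (3), let $w$ lie in the block of $x$. The hypothesis that $\Gamma$ contains $\Alt(V)$ gives $\varphi(G_w)=\Alt(V\setminus\{x\})$.

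For (4), apply Theorem~\ref{thm:babai} to $K=\varphi^{-1}(\Alt(T))$. This is allowed because $\log_2|\Omega|\le(k+1)\log_2n\le(\log_2n)^2$. If $o$ avoids $T$, then $\varphi(K_o)=\varphi(G_o)\cap\Alt(T)=\Alt(T)$, so $o$ is unaffected.
\end{proof}

\subsection{Compatible approximations}

For large $n$ we have $2^{k+1}t\le n$. We may therefore choose disjoint sets
\[
T_0,\dots,T_k\subset V\setminus\{a,b\},\qquad|T_j|=2^jt=t+\sum_{i<j}|T_i| .
\]
Every object avoids at least one of them. For each $j$ there is an element of $G$ that agrees with $\tau$ off $T_j$. The point of the next lemma is that these elements can be made to agree with one another.

\begin{lemma}\label{lem:compatible}
There are $g_0,\dots,g_k\in G$ such that
\begin{enumerate}
\item $g_j$ agrees with $\tau$ off $T_j$, and
\item $g_io=g_jo$ whenever $o$ avoids $T_i\cup T_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $g_0,\dots,g_{j-1}$ have been constructed. We obtain $g_j$ by making $j$ corrections. After $i$ corrections we will have an element $g\in G$ and a set $B\subset T_j$ of size $t+\sum_{l<i}|T_l|$ such that
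\begin{itemize}
\item[(a)] $g$ agrees with $\tau$ off $B$, and
\item[(b)] for each $l<i$, we have $go=g_lo$ whenever $o$ avoids $T_l\cup B$.
\end{itemize}
For $i=0$, take any $B\subset T_j$ of size $t$. The hypothesis on $\tau$ provides $g$. For $i=j$ we have $B=T_j$, and we put $g_j=g$.

\para{The correction} Suppose that (a) and (b) hold for some $i<j$, and let
\[
u=g^{-1}g_i .
\]
Then $u$ agrees with the identity off $T_i\cup B$. By (b), and by (2) for the pair $g_l,g_i$,
\begin{equation}\label{eq:u}
uo=o\quad\text{whenever $l<i$ and $o$ avoids }T_l\cup T_i\cup B .
\end{equation}
Choose $B'\subset T_j\setminus B$ with $|B'|=|T_i|$. An involution that exchanges $T_i$ with $B'$ and fixes all other points is even, since $|T_i|$ is even. By Lemma~\ref{lem:support}(4), it has a preimage $m\in G$ fixing all objects that avoid $T_i\cup B'$. Put
\[
v=mum^{-1},\qquad g'=gv .
\]
We claim that $g'$ and $B\cup B'$ satisfy (a) and (b) with $i+1$ in place of $i$.

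\para{Condition (a)} The conjugate $v$ agrees with the identity off $\varphi(m)(T_i\cup B)=B\cup B'$. Hence $g'$ agrees with $\tau$ off $B\cup B'$.

\para{Condition (b) for $l=i$} Let $o$ avoid $T_i\cup B\cup B'$. Since $\varphi(u)$ fixes $S(o)$ pointwise, $uo$ has the same least support as $o$. So $m$ fixes both $o$ and $uo$, and $vo=uo$. Therefore $g'o=guo=g_io$.

\para{Condition (b) for $l<i$} Let $o$ avoid $T_l\cup B\cup B'$. By Lemma~\ref{lem:support}(1), $m^{-1}o$ avoids $T_l\cup B\cup T_i$. By \eqref{eq:u}, $u$ fixes $m^{-1}o$, and so $vo=o$. Therefore $g'o=go=g_lo$.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
For an object $o$, choose $j$ such that $o$ avoids $T_j$, and define
\[
h(o)=g_jo .
\]
By Lemma~\ref{lem:compatible}(2), this does not depend on $j$.

Let $\bar\tau$ be the permutation of $V$ induced by $\tau$. By Lemma~\ref{lem:support}(1) and Lemma~\ref{lem:compatible}(1), we have $S(h(o))=\bar\tau S(o)$. Thus if $h(o)=h(o')$, the objects $o$ and $o'$ have the same least support. The same $g_j$ may then be used for both, and so $o=o'$. Hence $h$ is injective. As it takes wires to wires, it permutes them.

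Let $o$ be a gate, and let it avoid $T_j$. By Lemma~\ref{lem:support}(2), its wires also avoid $T_j$, so $h$ and $g_j$ agree on them. Relabeling the wires by $h$ therefore turns $o$ into $g_jo$, which belongs to the same layer. This shows that $h$ is an automorphism of $C$.

Finally, $h$ fixes $\out$. On the block of $x$ it equals some $g_j$ with $x\notin T_j$, by Lemma~\ref{lem:support}(3), and so it equals $\tau$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $J=\{0,1\}$, and let $\Gamma\le D_n$ consist of the elements that permute the pairs evenly. Let $\tau$ exchange the two wires of the pair $a$, and let $b\ne a$ be arbitrary. The element of $\Gamma$ that exchanges the wires within the pairs $a$ and $c$ agrees with $\tau$ off $\{c,d\}$. So Proposition~\ref{prop:glue} applies to every $D_n$-symmetric circuit with $s$ gates for which $2n+1+3s<\binom n{k+1}$.

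Such a circuit has an automorphism extending $\tau$. This automorphism commutes with the unitary of the circuit, fixes $\out$, and preserves the zero state of the ancillas. The output distributions on $z$ and on $\tau z$ are therefore equal. But $f(\tau z)\ne f(z)$ for valid $z$, so the circuit errs with probability at least $1/2$ on one of these two inputs. A circuit as in the theorem must consequently satisfy
\[
2n+1+3s\ \ge\ \binom n{k+1}\ \ge\ \Bigl(\frac n{k+1}\Bigr)^{k+1}=n^{(1-o(1))\log_2n}.\qedhere
\]
\end{proof}

\begin{example}[The sign of a permutation]
Take $J=[n]$ and $\Gamma=\Alt(V)$, and let $\tau$ exchange the blocks of $a$ and $b$. The double transposition $(a\,b)(c\,d)$ agrees with $\tau$ off $\{c,d\}$. The same argument shows that a quantum circuit which computes the sign of an $n\times n$ permutation matrix, and which is symmetric under even permutations of the rows, has at least $n^{(1-o(1))\log_2n}$ gates.
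\end{example}

\begin{remark}
In Theorem~\ref{thm:cubic}, the cost is proportional to the dimension of the commutant of $\Gamma$. This dimension is the number of orbits of $\Gamma$ on pairs of bit strings, that is, on colorings of $X$ with four colors. A pair of qubits has ten colorings up to exchange, and $D_n$ has index two in $\Sym(2)\wr\Sym(n)$, so for $D_n$ the dimension is $O(n^9)$. Theorem~\ref{thm:lower} thus also shows that, for general $\Gamma$, the cost is not bounded by any polynomial in $|X|$ and the dimension of the commutant.
\end{remark}

\begin{thebibliography}{BCCKS14}

\bibitem[AD17]{AD}
M.~Anderson and A.~Dawar.
\newblock On symmetric circuits and fixed-point logics.
\newblock {\em Theory Comput. Syst.}, 60:521--551, 2017.

\bibitem[Bab16]{Babai}
L.~Babai.
\newblock Graph isomorphism in quasipolynomial time.
\newblock In {\em Proceedings of STOC 2016}. Full version, arXiv:1512.03547.

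\bibitem[BCCKS14]{BCCKS}
D.~W. Berry, A.~M. Childs, R.~Cleve, R.~Kothari, and R.~D. Somma.
\newblock Exponential improvement in precision for simulating sparse {H}amiltonians.
\newblock In {\em Proceedings of STOC 2014}.

\bibitem[BCH06]{BCH}
D.~Bacon, I.~L. Chuang, and A.~W. Harrow.
\newblock Efficient quantum circuits for {S}chur and {C}lebsch--{G}ordan transforms.
\newblock {\em Phys. Rev. Lett.}, 97:170502, 2006.

\bibitem[BHMT02]{BHMT}
G.~Brassard, P.~H{\o}yer, M.~Mosca, and A.~Tapp.
\newblock Quantum amplitude amplification and estimation.
\newblock {\em Contemp. Math.}, 305:53--74, 2002.

\bibitem[CDS26]{CDS}
D.~Castro-Silva, R.~Dancy, and S.~Strelchuk.
\newblock Entanglement lower bounds for symmetric quantum circuits.
\newblock Preprint, arXiv:2611.22621, 2026.

\bibitem[CGS25]{CGS}
D.~Castro-Silva, T.~Gur, and S.~Strelchuk.
\newblock Symmetric quantum computation.
\newblock arXiv:2501.01214, 2025.

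\bibitem[DM96]{DM}
J.~D. Dixon and B.~Mortimer.
\newblock {\em Permutation groups}.
\newblock Graduate Texts in Mathematics 163. Springer, 1996.

\bibitem[Dra00]{Draper}
T.~G. Draper.
\newblock Addition on a quantum computer.
\newblock Preprint, arXiv:quant-ph/0008033, 2000.

\bibitem[DW22]{DW}
A.~Dawar and G.~Wilsenach.
\newblock Lower bounds for symmetric circuits for the determinant.
\newblock In {\em Proceedings of ITCS 2022}.

\bibitem[EG11]{EG}
K.~Eickmeyer and M.~Grohe.
\newblock Randomisation and derandomisation in descriptive complexity theory.
\newblock {\em Log. Methods Comput. Sci.}, 7(3), 2011.

\bibitem[GL19]{GL}
R.~M. Guralnick and M.~W. Liebeck.
\newblock Permutation representations of nonsplit extensions involving alternating groups.
\newblock {\em Israel J. Math.}, 229:181--191, 2019.

\bibitem[Lie83]{Liebeck}
M.~W. Liebeck.
\newblock On graphs whose full automorphism group is an alternating group or a finite classical group.
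\newblock {\em Proc. London Math. Soc. (3)}, 47:337--362, 1983.

\bibitem[TKM12]{TKM}
S.~Tani, H.~Kobayashi, and K.~Matsumoto.
\newblock Exact quantum algorithms for the leader election problem.
\newblock {\em ACM Trans. Comput. Theory}, 4(1), 2012.

\end{thebibliography}

\end{document}
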